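# A short proof of the index and nullity theorem for cubic focal manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rauchenberger and Semmelmann proved that the Veronese planes $\mathbb{CP}^2\subset S^7$, $\mathbb{HP}^2\subset S^{13}$ and $\mathbb{OP}^2\subset S^{25}$ have index $8,14,26$, and that their nullity and Killing nullity both equal $20,70,273$. We give an elementary proof that treats all cases at once and uses no representation theory. The Jacobi operator preserves the filtration of polynomial normal fields by degree. Its leading part is negative in degree $0$, nonnegative in degree $1$, and positive in every higher degree.

## 1. The theorem

Let $V=\mathbb R^{n+1}$. We use the classical description of the cubic focal manifolds, due to Cartan and Münzner [3, 10]; see also [4, Chapter 3]. An isoparametric family in the unit sphere $S^n\subset V$ with three principal curvatures consists of the level sets of a homogeneous cubic polynomial $F$ on $V$ satisfying

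$$|\operatorname{grad}F(v)|^2=9|v|^4,\qquad \Delta_V F=0. \tag{1}$$

Here $n=\frac32d+1$ with $d\in\{2,4,8,16\}$. The focal manifolds are

$$M=\{x\in S^n: F(x)=1\}$$

and its congruent copy $-M$. The manifold $M$ is a closed minimal submanifold of dimension $d$. It is the Veronese embedding of $\mathbb{KP}^2$, for $\mathbb K=\mathbb R,\mathbb C,\mathbb H,\mathbb O$ respectively.

Let $NM$ be the normal bundle of $M$ in $S^n$. Write $\mathrm{II}$ for the second fundamental form and $A_\xi$ for the shape operators. The Jacobi operator on sections of $NM$ is

$$J=-\Delta^\perp-d-\mathcal A,\qquad \mathcal A\xi=\sum_i \mathrm{II}(E_i,A_\xi E_i),$$

where $(E_i)$ is an orthonormal tangent frame. Our Laplacians are nonpositive. The operator $J$ is symmetric in $L^2$ of the Riemannian measure.

The *index* $\operatorname{Ind}M$ is the number of negative eigenvalues of $J$, counted with multiplicity. The *nullity* is $\operatorname{Nul}M=\dim\ker J$. The *Killing nullity* $\operatorname{Nul}_KM$ is the dimension of the space

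$$\mathcal K=\{x\mapsto (Bx)^\perp : B\in\mathfrak{so}(V)\}$$

of normal parts of Killing fields of $S^n$.

**Theorem.** *We have $\operatorname{Ind}M=n+1$ and $\ker J=\mathcal K$. For $d=2,4,8,16$ respectively,*

$$\operatorname{Nul}M=\operatorname{Nul}_KM=7,\ 20,\ 70,\ 273.$$

### Previous results

Simons [12] showed that normal parts of constant vectors give unstable directions for closed minimal submanifolds of spheres. This leads to the bound $\operatorname{Ind}\ge n+1$ for those that are not totally geodesic; see El Soufi [5]. Solomon [13] computed the index and nullity of the cubic minimal isoparametric *hypersurfaces*.

For $d=4,8,16$, the theorem above is the main theorem of Rauchenberger and Semmelmann [11]. Their proof identifies $J$ with a shifted Casimir operator, using a separate computation with Killing forms and slice representations for each plane. It then takes the eigenvalues and multiplicities from three spectral computations, due to Ikeda–Taniguchi, Tsukamoto and Mashimo. The later papers [1, 2] quote this result, and I know of no other proof. The case $d=2$ is also known; see [9, 8] and [1, Appendix B].

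### What is new

The contribution is the proof. Its key step is formula (8) below, which comes from the product rule and replaces all the harmonic analysis in [11]. The statements $\operatorname{Ind}M=n+1$ and $\ker J=\mathcal K$ are proved without case distinctions, without any known spectrum, and without using that $M$ is homogeneous.

The proof is complete at the end of Section 4, where $\dim\mathcal K$ is read off from the dimension of the isometry group, as in [11]. An optional appendix removes this last use of Lie groups and gives a closed formula for the nullity.

Two ingredients are borrowed. Lemma 1 is the Peirce decomposition of the algebra attached to a Cartan cubic, studied by Tkachev [15, 16]; we reprove it. Diagonalizing a symmetric operator through the filtration by degree is the classical mechanism behind orthogonal polynomials (see [6]). Solomon [13] also works with restrictions of ambient polynomials, in the scalar problem on the hypersurfaces.

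## 2. Linear functions and constant vectors

Throughout, $x$ denotes the position vector of $M$. For $a\in V$ put $\ell_a(x)=\langle a,x\rangle$ and decompose

$$a=\ell_a\,x+a^\top+a^\perp\ \in\ \mathbb Rx\oplus T_xM\oplus N_xM.$$

The gradient of $\ell_a$ on $M$ is $\nabla\ell_a=a^\top$. On every $d$-dimensional minimal submanifold of $S^n$ one has the identities of Takahashi [14] and Simons [12]:

$$\Delta\ell_a=-d\,\ell_a,\qquad Ja^\perp=-d\,a^\perp. \tag{2}$$

Indeed, differentiating the decomposition of $a$ gives $\nabla_Xa^\top=A_{a^\perp}X-\ell_aX$ and $\nabla^\perp_Xa^\perp=-\mathrm{II}(X,a^\top)$. The trace of the first equation is $\Delta\ell_a=-d\,\ell_a$. By the Codazzi equation and minimality, the divergence of the second is $\Delta^\perp a^\perp=-\mathcal Aa^\perp$. This proves (2). In particular $\int_M\ell_a=0$.

Define a commutative product on $V$ by

$$\langle a\circ b,c\rangle=\tfrac16\,\partial_a\partial_b\partial_cF,$$

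and write $L_ab=a\circ b$. The right side is symmetric in $a,b,c$, so every $L_a$ is a symmetric operator. We have $F(v)=\langle v\circ v,v\rangle$, $\operatorname{grad}F(v)=3\,v\circ v$ and $\operatorname{Hess}F(v)=6L_v$. Thus (1) says

$$|v\circ v|=|v|^2,\qquad \operatorname{tr}L_v=0. \tag{3}$$

**Lemma 1.** *For $x\in M$, $X\in T_xM$ and $\xi,\eta\in N_xM$,*

$$x\circ x=x,\qquad x\circ X=\tfrac12X,\qquad x\circ\xi=-\xi,\qquad \xi\circ\eta=-\langle\xi,\eta\rangle x.$$

*Proof.* The unit vectors $x\circ x$ and $x$ have inner product $F(x)=1$, so they are equal. Differentiating $x\circ x=x$ along $M$ gives $x\circ X=\frac12X$.

Let $y\perp x$ be a unit eigenvector of $L_x$ with eigenvalue $\lambda$. Applying (3) to $v=x+ty$ gives

$$|x+2t\lambda y+t^2\,y\circ y|^2=(1+t^2)^2.$$

Since $\langle x,y\circ y\rangle=\lambda$, the coefficients of $t^2$ give $4\lambda^2+2\lambda=2$. Hence $\lambda\in\{\frac12,-1\}$. If $\frac12$ has multiplicity $r$, then $0=\operatorname{tr}L_x=1+\frac r2-(n-r)$, so $r=d$. The $\frac12$-eigenspace is therefore exactly $T_xM$, and the $(-1)$-eigenspace is $N_xM$.

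Finally, $\langle\xi\circ\xi,x\rangle=\langle\xi,x\circ\xi\rangle=-|\xi|^2$, while $|\xi\circ\xi|=|\xi|^2$. Equality in the Cauchy–Schwarz inequality gives $\xi\circ\xi=-|\xi|^2x$. Now polarize. ∎

By Lemma 1, $x\circ a=\ell_ax+\frac12a^\top-a^\perp$. Combining this with the decomposition of $a$ gives

$$a^\top=\tfrac23\,(a+x\circ a-2\ell_ax),\qquad a^\perp=\tfrac13\,(a-2\,x\circ a+\ell_ax). \tag{4}$$

We also have

$$(a\circ x)^\perp=-a^\perp,\qquad (a\circ b^\perp)^\perp=-\ell_a\,b^\perp. \tag{5}$$

The second identity holds because $\langle a\circ b^\perp,\eta\rangle=\langle a,b^\perp\circ\eta\rangle=-\ell_a\langle b^\perp,\eta\rangle$ for all $\eta\in N_xM$.

**Lemma 2.** *For $a,b\in V$,*

$$\langle\nabla\ell_a,\nabla\ell_b\rangle=-\tfrac43\,\ell_a\ell_b+\tfrac23\big(\ell_{a\circ b}+\langle a,b\rangle\big), \tag{6}$$

$$\nabla^\perp_{\nabla\ell_b}\,a^\perp=-\tfrac23\big(\ell_b\,a^\perp+\ell_a\,b^\perp+(a\circ b)^\perp\big). \tag{7}$$

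*Proof.* For (6), take the inner product of the first formula in (4) with $b$.

For (7), differentiate the second formula in (4) along $X\in T_xM$ and take the normal part. This gives $\nabla_X^\perp a^\perp=-\frac23(a\circ X)^\perp$. Insert $X=\nabla\ell_b=b-\ell_bx-b^\perp$ and use (5). ∎

## 3. The Jacobi operator on polynomial fields

Let $\mathcal P_k$ be the finite-dimensional space of normal fields $x\mapsto P(x)^\perp$, where $P:V\to V$ is a polynomial map of degree at most $k$. Put $\mathcal P_{-1}=0$. Define a linear map

$$\Phi_k:V^{\otimes(k+1)}\to\mathcal P_k,\qquad \Phi_k(a_0\otimes a_1\otimes\dots\otimes a_k)=\ell_{a_1}\cdots\ell_{a_k}\,a_0^\perp .$$

Then $\mathcal P_k=\operatorname{im}\Phi_k+\mathcal P_{k-1}$. For $1\le i\le k$, let $\tau_i$ be the operator on $V^{\otimes(k+1)}$ that exchanges the factors $a_0$ and $a_i$.

**Proposition 3.** *For every $k\ge0$,*

$$J\Phi_k\equiv\Phi_kT_k \pmod{\mathcal P_{k-1}},\qquad T_k=(k-1)\Big(d+\frac{4k}3\Big)+\frac43\sum_{i=1}^k(1+\tau_i). \tag{8}$$

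*In particular, $J\mathcal P_k\subset\mathcal P_k$.*

*Proof.* Let $t=a_0\otimes\dots\otimes a_k$ and $f=\ell_{a_1}\cdots\ell_{a_k}$. Write $f_i$ for this product with the $i$th factor omitted, and $f_{ij}$ for it with the $i$th and $j$th factors omitted. The product rule gives

$$J\Phi_k(t)=J(fa_0^\perp)=f\,Ja_0^\perp-(\Delta f)\,a_0^\perp-2\nabla^\perp_{\nabla f}\,a_0^\perp.$$

We compute the three terms modulo $\mathcal P_{k-1}$. By (2), the first is $-d\,\Phi_k(t)$. By (2) and (6), the second is

$$\Big(kd\,f-2\sum_{i<j}f_{ij}\langle\nabla\ell_{a_i},\nabla\ell_{a_j}\rangle\Big)a_0^\perp\equiv\Big(kd+\tfrac43k(k-1)\Big)\Phi_k(t).$$

By (7), the third is

$$\frac43\sum_{i=1}^kf_i\big(\ell_{a_i}a_0^\perp+\ell_{a_0}a_i^\perp+(a_0\circ a_i)^\perp\big)\equiv\frac43\sum_{i=1}^k\Phi_k(t+\tau_it).$$

Adding the three terms gives (8). The inclusion $J\mathcal P_k\subset\mathcal P_k$ follows by induction on $k$. ∎

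Each $\tau_i$ is a symmetric involution, so $T_k$ is symmetric and $1+\tau_i\ge0$. We can now read off the signs:

* $T_0=-d$.
* $T_1=\frac43(1+\tau_1)$ is nonnegative, and its kernel consists of the skew tensors.
* $T_k$ is positive definite for $k\ge2$.

For $a,b\in V$, define $a\wedge b\in\mathfrak{so}(V)$ by $(a\wedge b)v=\langle a,v\rangle b-\langle b,v\rangle a$. These maps span $\mathfrak{so}(V)$, and

$$\Phi_1(b\otimes a-a\otimes b)=\ell_ab^\perp-\ell_ba^\perp=\big((a\wedge b)x\big)^\perp.$$

Hence $\Phi_1(\ker T_1)=\mathcal K$. Also $\mathcal K\subset\ker J$, as on any minimal submanifold. Here this is visible directly, since by (2) and (7) the field $J(\ell_ab^\perp)=\frac43\big(\ell_ab^\perp+\ell_ba^\perp+(a\circ b)^\perp\big)$ is symmetric in $a$ and $b$.

## 4. Proof of the theorem

**Reduction to $T_k$.** Let $\mathcal H_k$ be the $L^2$-orthogonal complement of $\mathcal P_{k-1}$ in $\mathcal P_k$, and let $\pi_k$ be the orthogonal projection of $L^2(NM)$ onto $\mathcal H_k$.

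By the Weierstrass theorem, every continuous normal field $\xi:M\to V$ is a uniform limit of polynomial maps $P$. Since $|P^\perp-\xi|\le|P-\xi|$, the union of the $\mathcal P_k$ is dense in $L^2(NM)$. So $L^2(NM)$ is the Hilbert direct sum of the $\mathcal H_k$.

The operator $J$ is symmetric and preserves every $\mathcal P_k$. It therefore preserves $\mathcal H_k$ and commutes with $\pi_k$ on smooth fields. Thus every eigenspace of $J$ is the sum of its intersections with the $\mathcal H_k$.

By (8), the surjection $\pi_k\Phi_k:V^{\otimes(k+1)}\to\mathcal H_k$ satisfies $J\,\pi_k\Phi_k=\pi_k\Phi_k\,T_k$. As $T_k$ is diagonalizable, it follows that

$$\mathcal H_k\cap\ker(J-\lambda)=\pi_k\Phi_k\big(\ker(T_k-\lambda)\big)\qquad\text{for all }\lambda\in\mathbb R. \tag{9}$$

**Index.** By (9) and the signs of the $T_k$, the only negative eigenvalue of $J$ is $-d$, with eigenspace $\mathcal H_0=\{a^\perp:a\in V\}$. By (4),

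$$3|a^\perp|^2=|a|^2-2\ell_{a\circ a}+\ell_a^2 .$$

Since $\int_M\ell_{a\circ a}=0$, the right side has positive integral whenever $a\ne0$. So $a\mapsto a^\perp$ is injective, and $\operatorname{Ind}M=n+1$.

**Kernel.** In the same way, $\ker J=\pi_1\Phi_1(\ker T_1)=\pi_1\mathcal K$. Hence $\dim\ker J\le\dim\mathcal K$. Since $\mathcal K\subset\ker J$, we get $\ker J=\mathcal K$.

**The dimension of $\mathcal K$.** We have $\mathcal K\cong\mathfrak{so}(V)/\mathfrak h$, where

$$\mathfrak h=\{B\in\mathfrak{so}(V): Bx\in T_xM\text{ for all }x\in M\}.$$

The set $M$ spans $V$: if $\ell_a=0$ on $M$, then (6) gives $|a|^2=-\ell_{a\circ a}$, and integration gives $a=0$. So restriction to $M$ maps $\mathfrak h$ injectively into the space of Killing fields of $M$.

We now use a classical fact [4, Chapter 3], [7]. The Veronese plane $M$ is the symmetric space $\mathbb{KP}^2$, embedded equivariantly under an orthogonal action of $G=\mathrm{SO}(3)$, $\mathrm{SU}(3)$, $\mathrm{Sp}(3)$ or $\mathrm F_4$, and the Lie algebra of $G$ is the full algebra of Killing fields of $M$. So the restriction map is also surjective, and $\dim\mathfrak h=\dim G=3,8,21,52$. Therefore $\dim\mathcal K=\binom{n+1}2-\dim G$ equals

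$$10-3=7,\qquad 28-8=20,\qquad 91-21=70,\qquad 325-52=273 .$$

This proves the theorem. ∎

**Remark (the higher eigenvalues).** The map $\Phi_k$ is symmetric in $a_1,\dots,a_k$, so we may restrict $T_k$ to $V\otimes\operatorname{Sym}^kV$. On this space $\frac1{k+1}(1+\sum_i\tau_i)$ is the projection onto the totally symmetric tensors. Hence the eigenvalues of $\sum_i\tau_i$ lie in $\{k,-1\}$, and every eigenvalue of $J$ has one of the forms

$$(k-1)d+\tfrac43k(k+1)\quad(k\ge0),\qquad\quad (k-1)d+\tfrac43(k^2-1)\quad(k\ge1).$$

After adding $2d$, these are exactly the Casimir eigenvalues in the three tables of [11, Section 3.2]. This gives an independent check on (8).

## Appendix. The dimension of $\mathcal K$ without Lie groups

This appendix is not needed for the theorem. It shows that the numerical values also follow from (3).

**Proposition 4.** *With $q=n+1$,*

$$\dim\mathcal K=\frac{q(q+1)(q+2)}{2(q+10)}.$$

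For $q=5,8,14,26$ this gives $7,20,70,273$.

*Proof.* Let $(e_i)$ be an orthonormal basis of $V$, and put $L_i=L_{e_i}$. Since $\operatorname{tr}L_v=0$ for all $v$, we have $\sum_ie_i\circ e_i=0$. Applying $\Delta_V$ to $|v\circ v|^2=|v|^4$ then gives $8\sum_i|L_iv|^2=4(q+2)|v|^2$. That is,

$$\sum_iL_i^2=\frac{q+2}2 .$$

Define a linear map $R:\mathfrak{so}(V)\to\mathfrak{so}(V)$ by $R(a\wedge b)=[L_a,L_b]$. Evaluating on $B=a\wedge b$ shows that

$$R(B)=\sum_iL_iL_{Be_i}=-\sum_iL_iBL_i. \tag{10}$$

We compute the trace of $R$ in two ways. In the basis $e_i\wedge e_j$, $i<j$,

$$\operatorname{tr}R=\frac12\sum_{i,j}\langle[L_i,L_j]e_i,e_j\rangle=\frac12\sum_{i,j}\big(|e_i\circ e_j|^2-\langle e_i\circ e_i,e_j\circ e_j\rangle\big)=\frac{q(q+2)}4.$$

*On $\mathfrak h$, the map $R$ is multiplication by $-\frac{q+2}4$.* If $B\in\mathfrak h$, then $g=e^{tB}$ preserves $M$, and so it carries tangent spaces to tangent spaces and normal spaces to normal spaces. Lemma 1 gives $gL_xg^{-1}=L_{gx}$ for $x\in M$. Differentiating in $t$, and using that $M$ spans $V$, we get $L_{Bv}=[B,L_v]$ for all $v\in V$. By (10),

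$$R(B)=\sum_iL_i(BL_i-L_iB)=-R(B)-\tfrac{q+2}2B.$$

*On $\mathfrak{so}(V)/\mathfrak h$, the map $R$ is multiplication by $2$.* By (4), $2\,b\circ x=b+\ell_bx-3b^\perp$. So (5) gives

$$2(L_aL_bx)^\perp=(a\circ b)^\perp-\ell_ba^\perp+3\ell_ab^\perp.$$

Antisymmetrizing in $a,b$ gives $([L_a,L_b]x)^\perp=2((a\wedge b)x)^\perp$. Hence $R(B)-2B\in\mathfrak h$ for all $B\in\mathfrak{so}(V)$.

With $\nu=\dim\mathcal K$, we conclude that

$$2\nu-\frac{q+2}4\Big(\frac{q(q-1)}2-\nu\Big)=\frac{q(q+2)}4 .$$

Solving for $\nu$ gives the formula. ∎

## References

1. A. Carlotto, Y. Li, Z. Wang, *Observing minimal submanifolds with isolated singularities on open sets of metrics*, arXiv:2610.22229.
2. A. Carlotto, Y. Li, Z. Wang, *Morse index characterization of the Veronese projective plane*, arXiv:2610.35820.
3. É. Cartan, *Sur des familles remarquables d'hypersurfaces isoparamétriques dans les espaces sphériques*, Math. Z. 45 (1939), 335–367.
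4. T. E. Cecil, P. J. Ryan, *Geometry of Hypersurfaces*, Springer, 2015.
5. A. El Soufi, *Applications harmoniques, immersions minimales et transformations conformes de la sphère*, Compositio Math. 85 (1993), 281–298.
6. D. Bakry, S. Orevkov, M. Zani, *Orthogonal polynomials and diffusion operators*, arXiv:1309.5632.
7. S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.
8. M. Karpukhin, *Index of minimal spheres and isoperimetric eigenvalue inequalities*, Invent. Math. 223 (2021), 335–377.
9. S. Montiel, F. Urbano, *Second variation of superminimal surfaces into self-dual Einstein four-manifolds*, Trans. Amer. Math. Soc. 349 (1997), 2253–2269.
10. H. F. Münzner, *Isoparametrische Hyperflächen in Sphären*, Math. Ann. 251 (1980), 57–71.
11. N. Rauchenberger, U. Semmelmann, *The index of cubic focal manifolds*, arXiv:2604.09802.
12. J. Simons, *Minimal varieties in Riemannian manifolds*, Ann. of Math. 88 (1968), 62–105.
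13. B. Solomon, *The harmonic analysis of cubic isoparametric minimal hypersurfaces I, II*, Amer. J. Math. 112 (1990).
14. T. Takahashi, *Minimal immersions of Riemannian manifolds*, J. Math. Soc. Japan 18 (1966), 380–385.
15. V. G. Tkachev, *A Jordan algebra approach to the cubic eiconal equation*, arXiv:1211.7223.
16. V. G. Tkachev, *Spectral properties of nonassociative algebras and breaking regularity for nonlinear elliptic type PDEs*, arXiv:1901.02765.
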